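\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Betti number estimate\\ for non-negative Ollivier curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hehl and M\"unch proved that a finite graph with non-negative Ollivier curvature satisfies $\beta_1\leq\deg_{\min}/2$, and that $\beta_1=\deg_{\max}/2$ characterizes discrete flat tori. We give short, self-contained proofs of both theorems, for arbitrary weights and path distances and without assuming reversibility. Neither covering spaces nor transport plans are needed. Two perturbations of a harmonic one-form show that it attains its norm at every vertex, and the estimate follows by counting the facets of the unit ball. The same argument applies to every finite graph, with the number of negatively curved edges added to the bound.
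\end{abstract}

\tableofcontents

\section{Introduction}

Lower Ricci curvature bounds restrict topology. The model result goes back to Bochner \cite{Bochner}: a closed $n$-manifold of non-negative Ricci curvature has first Betti number at most $n$, and flat tori are the only extremal examples.

Discrete versions are known for several notions of curvature. Forman obtained one for his curvature of cell complexes \cite{Forman}, and Kempton, M\"unch and Yau proved a vanishing theorem under positive Bakry-\'Emery curvature \cite{KMY}. For Ollivier curvature \cite{Ollivier,LLY,MW}, the sharp estimate and its equality case are due to Hehl and M\"unch \cite{HM}. More recently, non-negative Ollivier curvature and bounded degree were shown to imply polynomial volume growth \cite{BCH,DLZ}, and Zhao found the optimal exponent $\lfloor\deg_{\max}/2\rfloor$ for unweighted graphs \cite{Zhao}. These growth bounds involve the maximum degree, whereas the Betti number estimate involves the minimum degree. We know of no earlier proof of the latter other than the one in \cite{HM}.

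That proof lifts a harmonic one-form, the distance and the curvature to the universal cover. There, optimal transport plans between distant vertices are modified to produce long geodesics on which the form is extremal, and these geodesics are moved to a prescribed vertex. It follows that the form attains its norm at every vertex \cite[Lemma~3.2]{HM}. An inductive linear algebra argument then gives the estimate.

In this paper, we keep that intermediate statement and replace the arguments before and after it. We work on the finite graph and use only the definition of the curvature of an edge. The main new ingredient is the function $L$ which measures how far one can walk along edges where the form is extremal. The maximum principle shows that $L$ is infinite somewhere, and a single triangle shows that it is then infinite everywhere. The factor $1/2$ comes from the fact that a centrally symmetric polytope of dimension $m$ has at least $2m$ facets. In the equality case, the facets become the generators of the torus.

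Some of our tools have close predecessors. Testing Ollivier curvature on one-forms is due to Jost and M\"unch \cite[Section~5.1]{JM}. Modifications of extremal Lipschitz functions appear in \cite{JMR,HuaM}, and lowering a distance function on a set that is closed under outward steps is central to \cite{BCH} and \cite[Section~2]{Zhao}. Following the Laplacian along an extremal path is the idea behind the Laplacian comparison in \cite{MW}. The facet count is classical.

\subsection{Main results}

All graphs are finite and connected. They carry arbitrary, possibly non-reversible, transition rates and an arbitrary path distance. The complex $M_2(G)$ is the one from \cite{HM} and is recalled in Section~\ref{sec:setup}. Our main purpose is a simple proof of the following estimate.

\begin{theorem}[Hehl--M\"unch]\label{th:introMain}
If $G$ has non-negative Ollivier curvature, then
\[
\beta_1(M_2(G))\leq\frac{\deg_{\min}}{2}.
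\]
\end{theorem}

This is Theorem~\ref{th:main} below. The method also shortens the proof of rigidity.

\begin{theorem}[Hehl--M\"unch]
A graph $G$ is a discrete flat torus if and only if it has non-negative Ollivier curvature and $\beta_1(M_2(G))=\deg_{\max}/2$.
\end{theorem}

See Definition~\ref{def:torus} and Theorem~\ref{th:rigidity}. Finally, our argument uses the curvature only on edges where a given form is extremal. It therefore proves a stronger estimate, which appears to be new.

\begin{theorem}
Let $G$ be any graph and let $x$ be a vertex. If $G$ has $n_-$ edges of negative curvature, and $n_0(x)$ of the edges at $x$ have curvature zero, then
\[
\beta_1(M_2(G))\leq\frac{n_0(x)}{2}+n_-.
\]
\end{theorem}

This is Theorem~\ref{th:negative}. It contains Theorem~\ref{th:introMain}, the vanishing theorem \cite[Theorem~3.4]{HM}, and the estimate for non-negative curvature outside a subset \cite[Theorem~5.5]{HM}. We do not revisit the results of \cite{HM} on Bakry-\'Emery curvature, bone-idleness or cycles.

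\section{Setup and notation}\label{sec:setup}

We follow the definitions of \cite{HM}, treating weighted graphs and non-reversible Markov chains together.

\subsection{Graphs and path distances}

A \emph{graph} $G=(V,p,d)$ has a finite vertex set $V$ with $|V|\geq2$ and rates $p:V\times V\to[0,\infty)$ such that $p(x,y)>0$ if and only if $p(y,x)>0$. We write $x\sim y$ if $x\neq y$ and $p(x,y)>0$, and we assume that this adjacency relation is connected. A weighted graph with symmetric edge weight $w$ and vertex weight $\mu$ is the special case $p(x,y)=w(x,y)/\mu(x)$. The number of neighbours of $x$ is $\deg(x)$, with extreme values $\deg_{\min}$ and $\deg_{\max}$. The set $B(x)$ consists of $x$ and its neighbours.

The metric $d$ is a \emph{path distance}. That is, if a walk $x_0\sim\dots\sim x_k$ is given the length $\sum_i d(x_{i-1},x_i)$, then any two vertices $x,y$ are joined by a walk of length $d(x,y)$. Such a walk is a \emph{geodesic}. In particular, every edge is a geodesic. For $f\in\R^V$, put
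\[
\nabla_{xy}f=\frac{f(x)-f(y)}{d(x,y)},\qquad
\Delta f(x)=\sum_{y\sim x}p(x,y)\big(f(y)-f(x)\big).
\]
If $\Delta f\geq0$ on $V$, then every neighbour of a maximum point of $f$ is a maximum point, so $f$ is constant. This is the \emph{maximum principle}.

\subsection{One-forms and the first Betti number}

The complex $M_2(G)$ is obtained from $G$ by attaching a 2-cell to every triangle, and to every cycle $(x_0\sim\dots\sim x_{n-1})$ of $n\geq4$ distinct vertices for which $x_3\sim\dots\sim x_{n-1}\sim x_0$ is a geodesic and
\[
d(x_0,x_3)<d(x_0,x_1)+d(x_1,x_2)+d(x_2,x_3).
\]

A \emph{one-form} is a real function $\alpha$ on ordered pairs of adjacent vertices with $\alpha(x,y)=-\alpha(y,x)$. Its sum along a walk $P$ is denoted by $\alpha(P)$. We set
\[
\|\alpha\|=\max_{x\sim y}\frac{\alpha(x,y)}{d(x,y)},\qquad
\delta f(x,y)=f(x)-f(y),\qquad
\delta^*\alpha(x)=\sum_{y\sim x}p(x,y)\alpha(x,y),
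\]
so that $\Delta=-\delta^*\delta$. A one-form is \emph{closed} if its sum around every 2-cell is zero. With $Z$ the space of closed forms, the first Betti number is $\beta_1(M_2(G))=\dim(Z/\delta\R^V)$.

A closed form $\alpha$ is \emph{harmonic} if $\delta^*\alpha$ is constant. For weighted graphs the constant is zero, because $\sum_x\mu(x)\delta^*\alpha(x)=0$. The space $H$ of harmonic forms satisfies
\[
\dim H=\beta_1(M_2(G)).
\]
Indeed, $H\cap\delta\R^V=0$ by the maximum principle, and the codimension of $H$ in $Z$ is at most $|V|-1=\dim\delta\R^V$.

\subsection{Ollivier curvature}

As in \cite{MW,HM}, the \emph{Ollivier curvature} of $x\neq y$ is
\[
\kappa(x,y)=\inf\big\{\nabla_{xy}\Delta f:\ f\text{ is $1$-Lipschitz and }f(y)-f(x)=d(x,y)\big\}.
\]
It is symmetric in $x$ and $y$. A test function $f$ only has to be given, and $1$-Lipschitz with respect to $d$, on $U=B(x)\cup B(y)$, since $\min_{u\in U}(f(u)+d(u,\cdot))$ extends it to $V$. We say that $G$ has \emph{non-negative curvature} if $\kappa\geq0$ on all edges. Summing along geodesics then gives $\kappa\geq0$ for all pairs.

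\section{The Betti number estimate}

We first express the curvature condition in terms of closed forms. We then show that harmonic forms attain their norm at every vertex, and conclude by counting facets.

\subsection{Testing curvature on closed one-forms}

The next lemma contains all that we need about the 2-cells other than triangles. It takes the place of \cite[Lemmas~2.2 and~2.3]{HM}.

\begin{lemma}\label{lem:short}
For every walk $P$ with at most three edges, there is a geodesic $Q$ with the same start and end such that $\alpha(P)=\alpha(Q)$ for all closed $\alpha$.
\end{lemma}

\begin{proof}
Write $P=(x_0,\dots,x_k)$ and use induction on $k$. We may assume that $P$ is not a geodesic, so $k\geq2$. If $P$ repeats a vertex, it contains a backtrack or is a triangle, and we delete that part. So let the $x_i$ be distinct, and let $R$ be a geodesic from $x_0$ to $x_k$.

If $R$ contains some $x_i$ with $0<i<k$, then $d(x_0,x_k)=d(x_0,x_i)+d(x_i,x_k)$. We cut $P$ at $x_i$ and concatenate the two geodesics given by induction.

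Otherwise, $P$ followed by the reverse of $R$ is a cycle $(x_0\sim\dots\sim x_{n-1})$. If $k=3$ or $n=3$, it is a 2-cell by definition. If $k=2$ and $n\geq4$, it is a 2-cell because $x_3$ is an inner vertex of $R$, whence $d(x_0,x_3)<d(x_0,x_2)\leq d(x_0,x_1)+d(x_1,x_2)$. Thus we can take $Q=R$.
\end{proof}

Let $\alpha$ be closed and $x\sim y$. The \emph{local primitive} of $\alpha$ at $(x,y)$ is the function on $U=B(x)\cup B(y)$ given by
\[
f(u)=\alpha(x,u)\quad\text{for }u\sim x,\qquad
f(v)=\alpha(x,y)+\alpha(y,v)\quad\text{for }v\sim y.
\]
The two formulas agree on common neighbours, as triangles are 2-cells. We have $f(x)=0$, and $\Delta f=\delta^*\alpha$ at $x$ and at $y$. Any $u,v\in U$ are joined by a walk $P$ of at most three edges, each containing $x$ or $y$. Hence Lemma~\ref{lem:short} gives
\begin{equation}\label{eq:lip}
f(v)-f(u)=\alpha(P)=\alpha(Q)\leq\|\alpha\|\,d(u,v).
\end{equation}
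This yields a version of an inequality from \cite[Section~5.1]{JM}.

\begin{lemma}\label{lem:bochner}
Let $\alpha\neq0$ be closed, and let $x\sim y$ satisfy $\alpha(x,y)=\|\alpha\|\,d(x,y)$. Then
\[
\delta^*\alpha(x)-\delta^*\alpha(y)\geq\kappa(x,y)\,\alpha(x,y).
\]
\end{lemma}

\begin{proof}
Scale so that $\|\alpha\|=1$. By \eqref{eq:lip}, the local primitive is a test function for $\kappa(x,y)$.
\end{proof}

\subsection{A tight edge leaves every vertex}

Given a form $\alpha$ of norm one, we call an oriented edge $(x,y)$ \emph{tight}, and write $x\to y$, if $\alpha(x,y)=d(x,y)$. At least one edge is tight.

\begin{proposition}\label{prop:tight}
Let $\alpha$ be harmonic with $\|\alpha\|=1$, and suppose that $\kappa\geq0$ on all tight edges. Then a tight edge starts at every vertex.
\end{proposition}

\begin{proof}
We claim that for every $h\in\R^V$,
\begin{equation}\label{eq:perturb}
\text{if $x\to y$ minimizes $\nabla_{xy}h$ among all tight edges, then }\Delta h(x)\geq\Delta h(y).
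\end{equation}
Indeed, for small $\eps>0$, the closed form $\gamma=\alpha-\eps\,\delta h$ can attain its norm only on tight edges $u\to v$ of $\alpha$. On these, $\gamma(u,v)/d(u,v)=1-\eps\nabla_{uv}h$, so the norm is attained at $(x,y)$. Since $\delta^*\gamma=\mathrm{const}+\eps\Delta h$, the claim follows from Lemma~\ref{lem:bochner}.

Let $L(x)\in[0,\infty]$ be the supremum of the lengths of all walks $x=x_0\to\dots\to x_k$ with $k\geq0$. Then
\begin{equation}\label{eq:L}
L(x)=\max_{y:\,x\to y}\big(d(x,y)+L(y)\big),
\end{equation}
where the empty maximum is zero. It suffices to prove that $L=\infty$ everywhere.

\smallskip
\emph{Step 1: $L$ is infinite somewhere.} Suppose that $L$ is finite. By \eqref{eq:L}, we have $\nabla_{uv}L\geq1$ whenever $u\to v$. If $L(x)>0$, equality holds on some edge $x\to y$. Then $L(y)<L(x)$, and $\Delta L(x)\geq\Delta L(y)$ by \eqref{eq:perturb}. Repeating this, we reach a zero of $L$, where $\Delta L\geq0$ because $L\geq0$. Hence $\Delta L\geq0$ on all of $V$, and $L$ is constant. This contradicts $\nabla_{uv}L\geq1$ on a tight edge.

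\smallskip
\emph{Step 2: $L$ is infinite everywhere.} Otherwise, there are adjacent vertices $x,z$ with $L(x)=\infty$ and $L(z)<\infty$. Choose such a pair with $L(z)$ minimal and, subject to this, with $\alpha(z,x)$ maximal. By \eqref{eq:L}, there is an edge $x\to y$ with $L(y)=\infty$, and no tight edge leaves the set
\[
A=\{z\}\cup\{v\in V:L(v)<L(z)\}.
\]
Thus $h=-1_A$ has $\nabla_{uv}h\geq0$ whenever $u\to v$, with equality on $x\to y$ since $x,y\notin A$. By \eqref{eq:perturb},
\[
\Delta1_A(y)\geq\Delta1_A(x)\geq p(x,z)>0.
\]
So $y$ has a neighbour in $A$, which must be $z$ by the minimality of $L(z)$. The triangle $z,x,y$ now gives
\[
\alpha(z,y)=\alpha(z,x)+d(x,y)>\alpha(z,x),
\]
contradicting the choice of the pair.
\end{proof}

\subsection{Counting facets}

We recall the standard fact about symmetric polytopes, with its proof. The elements of $S$ below correspond to the facets of the unit ball.

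\begin{lemma}\label{lem:facets}
Let $E\neq0$ be a finite-dimensional space whose norm is the maximum of a finite set $\Lambda$ of linear functionals. Let $S$ be the set of all linear functionals that agree with the norm on some non-empty open set. Then $S\subseteq\Lambda$, $S=-S$, $0\notin S$, and $S$ spans $E^*$. In particular,
\[
2\dim E\leq|S|\leq|\Lambda|.
\]
\end{lemma}

\begin{proof}
For $s\in S$, the kernels of the functionals $s-\ell$ with $\ell\in\Lambda$ cover a non-empty open set, so $s\in\Lambda$. The norm is even and definite, so $S=-S$ and $0\notin S$. At a point where the members of $\Lambda$ take distinct values, the largest one stays largest nearby and thus lies in $S$. Such points are dense. Hence the norm is the maximum of $S$, and $S$ spans $E^*$.
\end{proof}

Each oriented edge $(x,y)$ defines a linear functional on $H$ by $\ell_{xy}(\alpha)=\alpha(x,y)/d(x,y)$. The main theorem is now immediate.

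\begin{theorem}\label{th:main}
If $G$ has non-negative Ollivier curvature, then $\beta_1(M_2(G))\leq\deg_{\min}/2$.
\end{theorem}

\begin{proof}
We may assume $H\neq0$. For every vertex $x$, Proposition~\ref{prop:tight} gives
\begin{equation}\label{eq:norm}
\|\alpha\|=\max_{y\sim x}\ell_{xy}(\alpha)\qquad\text{for all }\alpha\in H.
\end{equation}
By Lemma~\ref{lem:facets}, $2\dim H\leq\deg(x)$.
\end{proof}

\section{Sharpness of the Betti number estimate}

Following \cite{HM}, we call $G$ \emph{Ollivier-Betti sharp} if it has non-negative curvature and $\beta_1(M_2(G))=\deg_{\max}/2$. As in that paper, the torus structure will come from commuting permutations of $V$. Here they can be read off from the facets, and one further perturbation shows that they commute and preserve the lengths and rates of transversal edges.

\subsection{Facets label the edges}

In this subsection, $G$ is Ollivier-Betti sharp, $m=\dim H\geq1$, and $S\subseteq H^*$ is as in Lemma~\ref{lem:facets}. By \eqref{eq:norm}, we have $2m\leq|S|\leq\deg(x)\leq2m$ for every $x$. Hence $S=\{\pm s_1,\dots,\pm s_m\}$ for a basis $s_1,\dots,s_m$ of $H^*$, and $y\mapsto\ell_{xy}$ is a bijection from the neighbours of $x$ onto $S$.

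We call $\ell_{xy}$ the \emph{label} of $(x,y)$, and let $\phi_s(x)$ be the end of the edge with label $s$ starting at $x$. Since $\ell_{yx}=-\ell_{xy}$, the map $\phi_s$ is a permutation of $V$ with inverse $\phi_{-s}$. The dual basis provides, for each $s\in S$, a harmonic form $\alpha_s$ with
\[
\alpha_s(x,y)=
\begin{cases}
\pm d(x,y)&:\ \ell_{xy}=\pm s,\\
0&:\ \text{otherwise}.
\end{cases}
\]
It follows that $G$ has no triangles. Indeed, as $\alpha_s$ is closed, an oriented triangle with a label $s$ would also have the label $-s$. But consecutive edges with opposite labels form a backtrack.

\begin{lemma}\label{lem:square}
Let $s,t\in S$ with $t\neq\pm s$, and let $x\in V$. Put $y=\phi_s(x)$, $u=\phi_t(x)$ and $v=\phi_t(y)$. Then
\[
p(x,u)=p(y,v),\qquad d(x,u)=d(y,v),\qquad v=\phi_s(u).
\]
\end{lemma}

\begin{proof}
As $t\neq\pm s$ and there are no triangles, $u\notin B(y)$ and $v\notin B(x)$. Let $f:U\to\R$ be the local primitive of $\alpha_s$ at $(x,y)$. It is a test function for $\kappa(x,y)$ with $\Delta f(x)=\Delta f(y)$. Consider the set
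\[
A=\{z\in U:f(z)-f(u)=d(u,z)\},
\]
which contains $u$.

Suppose $z\in A\setminus\{u\}$. Join $u$ to $z$ by a walk $P$ of the form $(u,x)$, $(u,x,z)$ or $(u,x,y,z)$, and let $Q$ be the geodesic from Lemma~\ref{lem:short}. Since $\alpha_s(Q)=\alpha_s(P)=d(u,z)$, all edges of $Q$ have label $s$. Therefore
\begin{equation}\label{eq:P}
\alpha_s(P)=d(u,z)>0,\qquad\alpha_t(P)=\alpha_t(Q)=0.
\end{equation}
The first edge of $P$ has label $-t$, so $P$ must also contain the labels $s$ and $t$. This forces $P=(u,x,y,v)$. In particular, $A\subseteq\{u,v\}$.

For $a\in A$ and $z\in U\setminus A$, we have $f(z)-f(a)<d(u,z)-d(u,a)\leq d(a,z)$. Hence $f-\eps1_A$ is still a test function for $\kappa(x,y)$ when $\eps>0$ is small. Non-negative curvature gives
\[
0<p(x,u)=\Delta1_A(x)\leq\Delta1_A(y)=p(y,v)1_A(v).
\]
Thus $v\in A$ and $p(x,u)\leq p(y,v)$. Replacing $(x,s)$ by $(y,-s)$ gives the reverse inequality, and so the first assertion.

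For $z=v$, the identities \eqref{eq:P} read $d(x,y)=d(u,v)$ and $d(x,u)=d(y,v)$. The latter is the second assertion. Applying it with $s$ and $t$ exchanged gives $d(u,\phi_s(u))=d(x,y)=d(u,v)$. The geodesic $Q$ from $u$ to $v$ begins with the edge $(u,\phi_s(u))$, so it consists of this edge alone. Hence $v=\phi_s(u)$.
\end{proof}

\subsection{Sharp graphs are flat tori}

We use the tori of \cite[Definition~4.11 and Section~4.6]{HM}, written additively.

\begin{definition}\label{def:torus}
The graph $G$ is a \emph{discrete flat torus} if $V$ carries an abelian group structure with generators $a_1,\dots,a_m$, where $a_i\neq\pm a_j$ for $i\neq j$, such that the following hold for $T=\{\pm a_1,\dots,\pm a_m\}$.
\begin{enumerate}[(i)]
\item We have $x\sim y$ if and only if $y-x\in T$.
\item For $a\in T$, the number $c_a=p(x,x+a)d(x,x+a)-p(x,x-a)d(x,x-a)$ does not depend on $x$.
\item For $a,b\in T$ with $b\neq\pm a$, both $p(x,x+b)$ and $d(x,x+b)$ are unchanged when $x$ is replaced by $x+a$.
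\item $\beta_1(M_2(G))=m$.
\end{enumerate}
\end{definition}

For a weighted graph, multiplying (ii) by $\mu(x)$ and summing over $x$ shows that $c_a=0$. This is the form in which the condition appears in \cite[Definition~4.11]{HM}.

\begin{theorem}\label{th:rigidity}
A graph is Ollivier-Betti sharp if and only if it is a discrete flat torus.
\end{theorem}

\begin{proof}
Let $G$ be sharp. The permutations $\phi_s$ generate a group which is abelian by Lemma~\ref{lem:square} and transitive by connectedness. All its point stabilizers coincide and are therefore trivial. Evaluation at a vertex $x_0$ thus identifies the group with $V$, and $\phi_s$ becomes translation by $\phi_s(x_0)$. Put $a_i=\phi_{s_i}(x_0)$. The elements $\pm a_i$ are the $2m$ distinct neighbours of $x_0$, and (i) and (iv) hold by construction. Condition (ii) says that $\delta^*\alpha_s$ is constant, and (iii) is Lemma~\ref{lem:square}.

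Conversely, let $G$ be a discrete flat torus. Let $y=x+a$ with $a\in T$, and let $f$ be a test function for $\kappa(x,y)$. We compare the sums defining $\Delta f(x)$ and $\Delta f(y)$, both indexed by $T$. For $b\neq\pm a$, condition (iii) gives
\[
f(y+b)-f(x+b)\leq d(x,y)=f(y)-f(x)\qquad\text{and}\qquad p(x,x+b)=p(y,y+b).
\]
So the $b$-term at $x$ is at least the $b$-term at $y$. By (ii) and the Lipschitz bound, the terms indexed by $\{a,-a\}$ add up to at least $c_a$ at $x$ and to at most $c_a$ at $y$. This also holds if $a=-a$, when $c_a=0$. Hence $\kappa(x,y)\geq0$. Theorem~\ref{th:main} and (iv) now give $2m\leq\deg_{\min}\leq\deg_{\max}\leq2m$, so $G$ is sharp.
\end{proof}

\begin{remark}
The Markov chain version of this theorem in \cite[Section~4.6]{HM} is printed with $\deg_{\min}$. It should be read with $\deg_{\max}$, like the weighted version; compare the rope ladder in \cite[Section~6.2]{HM}.
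\end{remark}

\section{Betti numbers in the presence of negative curvature}

Proposition~\ref{prop:tight} assumes nothing about edges that are not tight. We can therefore repeat the facet count with no curvature hypothesis. Let $n_-$ be the number of unoriented edges with $\kappa<0$, and let $n_0(x)$ be the number of neighbours $y$ of $x$ with $\kappa(x,y)=0$.

\begin{theorem}\label{th:negative}
For every graph $G$ and every vertex $x$,
\[
\beta_1(M_2(G))\leq\frac{n_0(x)}{2}+n_-.
\]
\end{theorem}

\begin{proof}
We may assume $H\neq0$. Let $\alpha\in H$ have norm one. If no tight edge has negative curvature, Proposition~\ref{prop:tight} gives an edge $x\to y$, and Lemma~\ref{lem:bochner} forces $\kappa(x,y)=0$. Hence the norm on $H$ is the maximum of
\[
\Lambda=\{\ell_{xy}:y\sim x,\ \kappa(x,y)=0\}\cup\{\ell_{uv}:u\sim v,\ \kappa(u,v)<0\}.
\]
By Lemma~\ref{lem:facets}, $2\dim H\leq|\Lambda|\leq n_0(x)+2n_-$.
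\end{proof}

The case $n_0(x)=n_-=0$ is the vanishing theorem \cite[Theorem~3.4]{HM}. If every negatively curved edge meets a non-empty set $W\subseteq V$, then choosing $x\in W$ bounds $\beta_1(M_2(G))$ by the number of edges meeting $W$. This is \cite[Theorem~5.5]{HM}.

\begin{thebibliography}{99}

\bibitem{BCH}
S.~Bai, H.~Cheng and B.~Hua,
\emph{Bounded-degree graphs with nonnegative Ollivier-Ricci curvature have polynomial volume growth},
arXiv:2612.08697 (2026).

\bibitem{Bochner}
S.~Bochner,
\emph{Vector fields and Ricci curvature},
Bull. Amer. Math. Soc. 52 (1946), 776--797.

\bibitem{DLZ}
Y.~Ding, S.~Liu and C.~Zhou,
\emph{A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature},
arXiv:2612.15157 (2026).

\bibitem{Forman}
R.~Forman,
\emph{Bochner's method for cell complexes and combinatorial Ricci curvature},
Discrete Comput. Geom. 29 (2003), 323--374.

\bibitem{HM}
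M.~Hehl and F.~M\"unch,
\emph{Betti number estimates for non-negatively curved graphs},
arXiv:2503.11222 (2025).

\bibitem{HuaM}
B.~Hua and F.~M\"unch,
\emph{Every salami has two ends},
arXiv:2105.11887 (2021).

\bibitem{JM}
J.~Jost and F.~M\"unch,
\emph{Characterizations of Forman curvature},
arXiv:2110.04554 (2021).

\bibitem{JMR}
J.~Jost, F.~M\"unch and C.~Rose,
\emph{Liouville property and non-negative Ollivier curvature on graphs},
arXiv:1903.10796 (2019).

\bibitem{KMY}
M.~Kempton, F.~M\"unch and S.-T.~Yau,
\emph{A homology vanishing theorem for graphs with positive curvature},
Comm. Anal. Geom. 29 (2021), 1449--1473.

\bibitem{LLY}
Y.~Lin, L.~Lu and S.-T.~Yau,
\emph{Ricci curvature of graphs},
Tohoku Math. J. (2) 63 (2011), 605--627.

\bibitem{MW}
F.~M\"unch and R.~K.~Wojciechowski,
\emph{Ollivier Ricci curvature for general graph Laplacians: Heat equation, Laplacian comparison, non-explosion and diameter bounds},
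Adv. Math. 356 (2019), 106759.

\bibitem{Ollivier}
Y.~Ollivier,
\emph{Ricci curvature of Markov chains on metric spaces},
J. Funct. Anal. 256 (2009), 810--864.

\bibitem{Zhao}
S.~Zhao,
\emph{Sharp growth exponents for graphs with nonnegative Lin-Lu-Yau curvature},
arXiv:2612.33406 (2026).

\end{thebibliography}

\end{document}
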